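# Endpoint estimates for Schrödinger groups under optimal off-diagonal decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Duong, Li and Yan proved that $(I+L)^{-n/2}e^{itL}$ is bounded on $H^1_L$, with norm $O((1+|t|)^{n/2})$, when $e^{-tL}$ satisfies Davies–Gaffney estimates. It was later shown that polynomial decay of order $n+\kappa$ suffices if $\kappa>[n/2]+1$. We prove that the exact condition is $\kappa>1$, in every dimension. For $0<\kappa\le1$ we determine the optimal loss of derivatives and the optimal growth in time, including a logarithm at $\kappa=1$. We also strengthen the conclusion to a bound from a larger Triebel–Lizorkin space into a smaller Besov space. Finally, the known weak type $(p_0,p_0)$ estimate improves to a strong type estimate whenever $p_0>1$.

## 1. Introduction

Let $(X,d)$ be a metric space with a Borel regular measure $\mu$. Write $V(x,r)=\mu(B(x,r))\in(0,\infty)$, and assume that for some $n>0$
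$$V(x,\lambda r)\le C\lambda^nV(x,r),\qquad \lambda\ge1 .$$
Let $L$ be a non-negative self-adjoint operator on $L^2(X)$, and fix $m>0$. Throughout, $s=n|1/p-1/2|$.

### 1.1. Known results

The estimate in question is
$$\|(I+L)^{-s}e^{itL}f\|_{H^p_L}\le C(1+|t|)^s\|f\|_{H^p_L}.\tag{1.1}$$
For the Euclidean Laplacian it is due to Miyachi [Mi], and both exponents are optimal. For general $L$, the best results I know of are the following.

* Chen, Duong, Li and Yan [CDLY2] proved (1.1) for $p=1$, and the $H^p_L\to L^p$ bound for $1\le p\le2$, under Davies–Gaffney estimates of order $m\ge2$. Extensions to $p<1$, to fractional powers and to other Hardy-type spaces are in [BL, BDD, LYYY, LW]. These assume exponential decay.
* Under generalized Gaussian $(p_0,p_0')$ estimates, the $L^p$ version of (1.1) holds for $p_0<p<p_0'$ [CDLY1]. Fan [F] proved weak type at $p=p_0$.
* Chen, Duong, Fan, Li and Yan [CDFLY] assumed only
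$$\|1_{B(x,r)}e^{-r^mL}1_{B(y,r)}\|_{p_0\to2}\le CV(y,r)^{\frac12-\frac1{p_0}}\Big(1+\frac{d(x,y)}r\Big)^{-n-\kappa},\tag{1.2}$$
with $\kappa>\kappa_0:=[n/2]+1$. For $p_0=2$ they obtained (1.1) when $2n/(n+2\kappa_0)<p<1$. For $p_0<2$ they obtained the $L^p$ version when $p_0<p<p_0'$. The same restriction on $\kappa$ appears in the single-scale estimate of [COSY].

For slower decay, Hörmander-type multiplier theorems with a large smoothness index are known for particular operators; see Merz [Me]. They do not give (1.1).

### 1.2. Hypothesis and function spaces

For $\kappa>0$ put
$$K_r(x,y)=\frac1{V(x,r+d(x,y))}\Big(1+\frac{d(x,y)}r\Big)^{-\kappa}.$$
By doubling, $K_r(x,y)\approx K_r(y,x)$. For $1\le p_0\le2$, our hypothesis is that for all $x,y\in X$ and $r>0$,
$$\|1_{B(x,r)}e^{-r^mL}1_{B(y,r)}\|_{p_0\to2}\le CV(x,r)^{\frac12}V(y,r)^{1-\frac1{p_0}}K_r(x,y).\tag{D$_{p_0,\kappa}$}$$
Doubling gives
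$$(1+d(x,y)/r)^{-n-\kappa}\lesssim V(x,r)^{1/2}V(y,r)^{1/2}K_r(x,y).\tag{1.3}$$
Hence (1.2) implies $(\mathrm D_{p_0,\kappa})$. In particular, Davies–Gaffney estimates imply $(\mathrm D_{2,\kappa})$ for every $\kappa$, and generalized Gaussian $(p_0,p_0')$ estimates imply $(\mathrm D_{p_0,\kappa})$ for every $\kappa$. By Hölder's inequality, $(\mathrm D_{p_0,\kappa})$ implies $(\mathrm D_{2,\kappa})$.

Write
$$[f]_r(x)=\Big(\frac1{V(x,r)}\int_{B(x,r)}|f|^2d\mu\Big)^{1/2}.$$
The usual area function and Hardy norm are
$$Sf=\Big(\int_0^\infty[uLe^{-uL}f]_{u^{1/m}}^2\frac{du}u\Big)^{1/2},\qquad \|f\|_{H^p_L}=\|Sf\|_p .$$
The space $H^p_L$ is the completion of $\{f\in\overline{R(L)}:Sf\in L^p\}$.

Put $r_j=2^{-j/m}$, $A_j=e^{-2^{-j}L}$ and $\Delta_j=A_j-A_j^2=A_j-A_{j-1}$. Define
$$\|f\|_{\dot F_{p,q}}=\Big\|\Big(\sum_{j\in\mathbb Z}[\Delta_jf]_{r_j}^q\Big)^{1/q}\Big\|_p ,$$
with a supremum if $q=\infty$. For $q=p$ this is a Besov norm. In the setting of Theorem 1, Lemma 4.3 below shows that
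$$\|f\|_{\dot F_{p,\infty}}\le\|f\|_{\dot F_{p,2}}\approx\|f\|_{H^p_L}\lesssim\|f\|_{\dot F_{p,p}}.$$

### 1.3. Results

For $T\ge1$ define
$$\Lambda(T)=\begin{cases}T,&\kappa>1,\\ T\log(eT),&\kappa=1,\\ T^{1/\kappa},&0<\kappa<1.\end{cases}$$
Fix $\gamma>0$ and set
$$U_t=\Lambda\big((I+L)^\gamma\big)^{-s}e^{itL^\gamma}.$$
When $\kappa>1$ and $\gamma=1$, this is $(I+L)^{-s}e^{itL}$.

**Theorem 1.** *Assume $(\mathrm D_{2,\kappa})$ for some $\kappa>0$, and let $\frac n{n+\kappa}<p<2$. For all $t\in\mathbb R$ and $f\in\overline{R(L)}$,*
$$\|U_tf\|_p+\|U_tf\|_{H^p_L}\le C\Lambda(1+|t|)^s\|f\|_{H^p_L},\tag{1.4}$$
$$\|U_tf\|_{\dot F_{p,q}}\le C\Lambda(1+|t|)^s\|f\|_{\dot F_{p,q}}\qquad(p\le q\le\infty),\tag{1.5}$$
$$\|(U_t-U_0)f\|_{\dot F_{p,p}}\le C\Lambda(1+|t|)^s\|f\|_{\dot F_{p,\infty}}.\tag{1.6}$$

**Theorem 2.** *Assume $(\mathrm D_{p_0,\kappa})$ with $1\le p_0<2$ and $\kappa>0$. There is an exponent $p_1$, with $p_1=1$ if $p_0=1$ and $1<p_1<p_0$ otherwise, such that*
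$$\|U_t\|_{p\to p}\le C\Lambda(1+|t|)^s\qquad(p_1<p<p_1',\ t\in\mathbb R).$$

For $\kappa>1$, the Laplacian shows that $\Lambda$ is optimal. The next theorem shows this for all other $\kappa$.

**Theorem 3.** *Let $n\in\mathbb N$, $0<\kappa\le1$ and $m>\kappa$. There is an injective non-negative self-adjoint operator $L$ on $L^2(\mathbb R^n)$ whose heat kernel satisfies*
$$|e^{-r^mL}(x,y)|\le Cr^{-n}(1+|x-y|/r)^{-n-\kappa},\tag{1.7}$$
*and which has the following property. Let $\frac n{n+\kappa}<p<2$, and let $b\in C^1(0,\infty)$ be positive and bounded, with $|\lambda b'(\lambda)|\lesssim b(\lambda)$. Then for all $t\in\mathbb R$,*
$$\|b(L)e^{itL}\|_{H^p_L\to L^p}\ge c\sup_{\lambda>0}b(\lambda)\Lambda(1+|t|\lambda)^s .$$
*The same lower bound holds for the norm on $H^p_L$ and, if $p\ge1$, for the norm on $L^p$.*

For this operator, $(I+L)^{-s}e^{itL}$ is unbounded on $H^p_L$ for every $t\ne0$. Moreover, no smoothing factor $b$ lowers the growth $\Lambda(1+|t|)^s$.

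**What is new.**

1. The condition $\kappa>[n/2]+1$ for (1.1) is replaced by $\kappa>1$, which is best possible. The range of $p$ is also larger than in [CDFLY].
2. The optimal estimate is found for every $0<\kappa\le1$.
3. Estimate (1.6) enlarges the domain and shrinks the target. It strengthens [CDLY2] even under Davies–Gaffney estimates.
4. For $p_0>1$, the strong type bound holds at $p_0$ and slightly below it. This improves [CDLY1, F] even under generalized Gaussian estimates. Weak type $(1,1)$ is not treated here.

For example, $L=(-\Delta)^{\alpha/2}+\mathsf V$ on $\mathbb R^n$, with $0<\alpha<2$ and $0\le\mathsf V\in L^1_{\rm loc}$, satisfies (1.7) with $m=\kappa=\alpha$. For $1<\alpha<2$, Theorem 2 gives the $L^p$ version of (1.1) for all $1<p<\infty$ in every dimension. The theorem of [CDFLY] gives this only for $n=1$.

**Sources of the methods.** Amalgam norms were used for Schrödinger groups by Jensen and Nakamura and in [DN, COSY]. Conjugation by a weight is the Combes–Thomas–Davies method. Lemma 3.2 is a form of the operator Bernstein inequality (compare [AP]). Lemma 4.1 is the standard tent space decomposition [CMS, FJ], and Lemma 4.2 is a localized Jawerth embedding. Euclidean Besov refinements of Miyachi's theorem appear in [RS]. Section 6 uses Gehring's argument, with tails as in [ABES].

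The threshold $\kappa=1$ is known for light cones of lattice particles with power-law hopping [T]. The use of a zero mode in Section 7 is inspired by the time-independent state transfer of [Y].

## 2. Local norms and weights

In Sections 2–5 we assume $(\mathrm D_{2,\kappa})$ and fix $p\in(\frac n{n+\kappa},2)$. Put $\bar p=\min(p,1)$. Choose $\beta$ and an integer $N$ with
$$n(1/\bar p-1)<\beta<\kappa,\qquad N>(\beta+n/2)\max(1,1/\kappa).$$

For $\lambda\ge1$ let
$$\omega(\lambda)=\lambda^{-\min(\kappa,1)}\quad(\kappa\ne1),\qquad \omega(\lambda)=\lambda^{-1}\log(e\lambda)\quad(\kappa=1).$$
The function $\omega$ decreases, and both $\omega$ and $\Lambda$ are submultiplicative. Also
$$1\le T\omega(\Lambda(T))\le2,\qquad \sum_{l\ge0}2^{-l\kappa}\min(1,2^l/\lambda)\lesssim\omega(\lambda).\tag{2.1}$$

**Cells.** Using a maximal $r/2$-separated set, fix for each $r>0$ a countable Borel partition $\mathcal Q_r$ of $X$ into cells $Q$ with
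$$B(x_Q,r/4)\subset Q\subset B(x_Q,r/2).$$
For $l\ge0$, every cell with $2^l\le1+d(x,x_Q)/r<2^{l+1}$ satisfies
$$Q\subset B(x,2^{l+1}r),\qquad K_r(x,x_Q)\lesssim2^{-l\kappa}V(x,2^{l+1}r)^{-1}.\tag{2.2}$$

**Amalgam norms.** Put $\|f\|_{p,r}=\|[f]_r\|_p$. The quantity $\|\cdot\|_{p,r}^{\bar p}$ is subadditive, also along series converging in $L^2$.

**Lemma 2.1.**

(a) $\|f\|_{p,r}^p\approx\sum_{Q\in\mathcal Q_r}\mu(Q)^{1-p/2}\|f\|_{L^2(Q)}^p$. *This also holds for $p=2$.*

(b) *If the $f_i$ have disjoint supports, then $\|\sum f_i\|_{p,r}^p\le\sum\|f_i\|_{p,r}^p$.*

(c) *If $f$ is supported in $B(x_0,2\rho)$, then for all $R>0$,*
$$\|f\|_{p,R}\lesssim(1+R/\rho)^sV(x_0,\rho)^{1/p-1/2}\|f\|_2 .$$

(d) *If $r\le R$, then $\|f\|_p\lesssim\|f\|_{p,r}\lesssim\|f\|_{p,R}\lesssim(R/r)^s\|f\|_{p,r}$.*

*Proof.* For $x\in Q\in\mathcal Q_r$, the ball $B(x,r)$ contains $Q$. It is covered by boundedly many neighbouring cells, all of measure comparable to $\mu(Q)$. This gives (a).

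In (b) we have $[\sum f_i]_r^2=\sum[f_i]_r^2$, and $p/2\le1$.

In (c), $[f]_R$ is supported in $B(x_0,2\rho+R)$, and $\|[f]_R\|_2\lesssim\|f\|_2$ by Fubini's theorem. Apply Hölder's inequality and doubling.

The first inequality in (d) is Hölder's inequality on each cell. For the second, let $P\in\mathcal Q_R$. Hölder and Fubini give
$$\int_P[f]_r^p\lesssim\mu(P)^{1-p/2}\|f\|_{L^2(B(x_P,2R))}^p .$$
Sum over $P$ and use (a). For the third, write $f=\sum_{Q\in\mathcal Q_r}f1_Q$ and use (b), (c) and (a). ∎

**Weights.** Given $x_0\in X$ and $R>0$, define $W:[R,\infty)\to[1,\infty)$ by
$$W(2^lR)=2^{l\beta}\big(V(x_0,2^lR)/V(x_0,R)\big)^{1/2},\qquad l=0,1,\dots,$$
with $\log W(\rho)$ affine in $\log\rho$ between these points. Then $\log W$ is increasing and uniformly Lipschitz as a function of $\log\rho$. Put
$$w(x)=w_{x_0,R}(x)=W(R+d(x,x_0))\approx\Big(1+\frac{d(x,x_0)}R\Big)^\beta\Big(\frac{V(x_0,R+d(x,x_0))}{V(x_0,R)}\Big)^{1/2}.$$
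We use four properties:
$$|\log w(x)-\log w(y)|\lesssim d(x,y)/R,\tag{2.3}$$
$$w_{x_0,aR}\lesssim w_{x_0,R}\lesssim a^{\beta+n/2}w_{x_0,aR}\qquad(a\ge1),\tag{2.4}$$
$$\|w[f]_r\|_2\lesssim\|wf\|_2\qquad(r\lesssim R),\tag{2.5}$$
$$\|h\|_{\bar p}\lesssim V(x_0,R)^{1/\bar p-1/2}\|wh\|_2 .\tag{2.6}$$
The first two follow from the definition and doubling. The third follows from (2.3) and Fubini's theorem.

For (2.6), consider the annulus $2^lR\le R+d(x,x_0)<2^{l+1}R$. By Hölder's inequality, the $L^{\bar p}$ norm of $h$ there is at most
$$C2^{-l\beta}V(x_0,2^lR)^{1/\bar p-1}V(x_0,R)^{1/2}\|wh\|_2 .$$
Since $\beta>n(1/\bar p-1)$, summing the $\bar p$-th powers gives (2.6).

## 3. Propagation at one scale

In this section $A=e^{-r^mL}$. All constants are independent of $r$, $R$ and $x_0$.

**Lemma 3.1.** *Let $R\ge r$ and $w=w_{x_0,R}$. Then $wAw^{-1}=A+E$, where $\|E\|_{2\to2}\lesssim\omega(R/r)$.*

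*Proof.* Enumerate $\mathcal Q_r=\{Q_i\}$, with centres $x_i$ and measures $\mu_i$. Put $\rho_i=R+d(x_i,x_0)$ and $d_{ij}=d(x_i,x_j)$. Let $\tilde w=W(\rho_i)$ on $Q_i$.

By (2.3), both $w/\tilde w$ and $\tilde w/w$ equal $1+O(r/R)$, and $r/R\le\omega(R/r)\le1$. It therefore suffices to prove the lemma for $\tilde w$.

The $(i,j)$ block of $\tilde wA\tilde w^{-1}-A$ has norm at most $Ce_{ij}$, where
$$e_{ij}=\Big|\frac{W(\rho_i)}{W(\rho_j)}-1\Big|\sqrt{\mu_i\mu_j}\,K_r(x_i,x_j).$$
It is enough to bound the scalar matrix $(e_{ij})$ on $\ell^2$. We split it into two parts.

*Entries with $\rho_i\le2\rho_j$.* Here $W(\rho_i)/W(\rho_j)\lesssim1$, so (2.3) gives
$$e_{ij}\lesssim\min(1,d_{ij}/R)\sqrt{\mu_i\mu_j}\,K_r(x_i,x_j).$$
This majorant is symmetric up to constants. By (2.2) and (2.1),
$$\sum_j\min(1,d_{ij}/R)\,\mu_jK_r(x_i,x_j)\lesssim\omega(R/r).$$
Schur's test with the vector $(\sqrt{\mu_j})$ bounds this part by $C\omega(R/r)$.

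*Entries with $\rho_i>2\rho_j$.* Here $d_{ij}\ge\rho_i/2$, so $B(x_0,\rho_i)\subset B(x_i,4d_{ij})$. Therefore $K_r(x_i,x_j)\lesssim V(x_0,\rho_i)^{-1}(r/\rho_i)^\kappa$, and
$$e_{ij}^2\lesssim r^{2\kappa}\,\frac{\mu_i\rho_i^{-2(\kappa-\beta)}}{V(x_0,\rho_i)}\cdot\frac{\mu_j\rho_j^{-2\beta}}{V(x_0,\rho_j)} .$$
Summing over dyadic ranges of $\rho_i$ gives $\sum_i\mu_i\rho_i^{-a}/V(x_0,\rho_i)\lesssim R^{-a}$ for each $a>0$. Since $0<\beta<\kappa$, this part has Hilbert–Schmidt norm at most $C(r/R)^\kappa\le C\omega(R/r)$. ∎

The next lemma replaces finite propagation speed. The bound involves only the supremum of $G$, which is what allows us to reach the endpoint.

**Lemma 3.2.** *Let $G(z)=\int_{-T}^Te^{i\tau z}g(\tau)\,d\tau$ with $g\in L^1$. For every bounded operator $E$,*
$$\|G(A+E)\|\le e^{T\|E\|}\sup_{\mathbb R}|G| .$$

*Proof.* Write $E=E_1+iE_2$ with $E_1,E_2$ self-adjoint. For unit vectors $f_1,f_2$, the function
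$$h(z)=\langle G(A+E_1+zE_2)f_1,f_2\rangle$$
is entire and satisfies $|h(z)|\le Ce^{T\|E_2\||z|}$. For real $z$, the spectral theorem gives $|h(z)|\le\sup_{\mathbb R}|G|$.

By the Phragmén–Lindelöf theorem, an entire function of exponential type at most $\sigma$ that is bounded by $M$ on $\mathbb R$ is bounded by $Me^{\sigma|\operatorname{Im}z|}$. Take $z=i$ and use $\|E_2\|\le\|E\|$. ∎

**Proposition 3.3.** *Let $T\ge1$ and $G\in C^N[0,1]$, with $\|G^{(k)}\|_\infty\le T^k$ for $0\le k\le N$. If $R\ge\Lambda(T)r$, then for $f\in L^2$,*
$$\|w_{x_0,R}G(A)f\|_2\lesssim\|w_{x_0,R}f\|_2,\qquad \|G(A)f\|_{p,R}\lesssim\|f\|_{p,R}.$$

*Proof.* By higher-order reflection and a fixed cutoff, extend $G$ to a function in $C_c^N(\mathbb R)$ with $\|G^{(k)}\|_\infty\lesssim T^k$. A Littlewood–Paley decomposition on $\mathbb R$ gives $G=\sum_{l\ge0}G_l$, where
$$\operatorname{supp}\widehat{G_l}\subset[-2^lT,2^lT],\qquad\|G_l\|_\infty\lesssim2^{-lN}.$$

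Put $R_l=\Lambda(2^l)R\ge\Lambda(2^lT)r$ and $w_l=w_{x_0,R_l}$. By Lemma 3.1 and (2.1),
$$Aw_l^{-1}=w_l^{-1}(A+E_l),\qquad 2^lT\|E_l\|\lesssim1 .$$
Since $G_l$ is entire, $G_l(A)w_l^{-1}=w_l^{-1}G_l(A+E_l)$. Lemma 3.2 now gives $\|w_lG_l(A)f\|_2\lesssim2^{-lN}\|w_lf\|_2$. By (2.4),
$$\|w_{x_0,R}G_l(A)f\|_2\lesssim2^{-lN}\Lambda(2^l)^{\beta+n/2}\|w_{x_0,R}f\|_2 .$$
This is summable in $l$ by the choice of $N$, which proves the first bound.

For $Q\in\mathcal Q_R$, apply the first bound with $x_0=x_Q$. Together with (2.5) and (2.6) it gives
$$\|G(A)(f1_Q)\|_{\bar p,R}\lesssim\mu(Q)^{1/\bar p-1/2}\|f\|_{L^2(Q)} .$$
Sum the $\bar p$-th powers and use Lemma 2.1(a). This proves the second bound with exponent $\bar p$.

If $1<p<2$, interpolate between the exponents $1$ and $2$. The mixed-norm Riesz–Thorin theorem applies because, by Lemma 2.1(a), $\|f\|_{p,R}$ is equivalent to the $\ell^p(\mathcal Q_R,\mu(Q))$ norm of the numbers $\|f\|_{L^2(Q,\mu/\mu(Q))}$. ∎

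## 4. Summation over scales

Let $P$ be a cell of scale $\rho_P$, that is, $P\in\mathcal Q_{\rho_P}$. Call a sequence $\mathbf f=(f_j)$ *adapted to $P$* if every $f_j$ is supported in $B(x_P,2\rho_P)$, and $f_j=0$ whenever $r_j>\rho_P$.

**Lemma 4.1.** *Let $\mathbf f$ be a finite sequence in $L^2$ and let $q\in\{2,\infty\}$. Put $h=\|([f_j]_{r_j})_j\|_{\ell^q}$ and $\Omega_k=\{h>2^k\}$. There are families of cells $\mathcal P_k$ and a decomposition $\mathbf f=\sum_{k\in\mathbb Z}\sum_{P\in\mathcal P_k}\mathbf f^{k,P}$ such that:*

* *for each $j$, the functions $f_j^{k,P}$ are restrictions of $f_j$ to disjoint sets;*
* *$\mathbf f^{k,P}$ is adapted to $P$, and $\|\mathbf f^{k,P}\|_{\ell^q(L^2)}\lesssim2^k\mu(P)^{1/2}$;*
* $\sum_{P\in\mathcal P_k}\mu(P)\le2\mu(\Omega_k)$.

*Proof.* For $Q\in\mathcal Q_{r_j}$ let $a_{j,Q}=\mu(Q)^{-1/2}\|f_j\|_{L^2(Q)}$. Then $a_{j,Q}\lesssim[f_j]_{r_j}$ on $Q$. Hence each pair $(j,Q)$ with $a_{j,Q}>0$ lies in exactly one class $\mathcal C_k$, defined by
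$$\mu(Q\cap\Omega_k)>\tfrac12\mu(Q)\ge\mu(Q\cap\Omega_{k+1}).$$

Go through the finitely many scales from largest to smallest. At each scale, select the cells of $\mathcal C_k$ that miss all cells already selected. The selected family $\mathcal P_k$ is disjoint, which gives the last assertion.

Each $(j,Q)\in\mathcal C_k$ meets some $P\in\mathcal P_k$ with $\rho_P\ge r_j$, and then $Q\subset B(x_P,2\rho_P)$. Assign $(j,Q)$ to one such $P$. Let $f_j^{k,P}$ be the restriction of $f_j$ to the union of the cells $Q$ for which $(j,Q)$ is assigned to $P$.

If $q=\infty$, then $a_{j,Q}\lesssim2^k$ because $Q\not\subset\Omega_{k+1}$. So $\|f_j^{k,P}\|_2^2\lesssim4^k\mu(P)$. If $q=2$, summing over the assigned pairs gives
$$\sum\mu(Q)a_{j,Q}^2\le2\sum\mu(Q\setminus\Omega_{k+1})a_{j,Q}^2\lesssim\int_{B(x_P,2\rho_P)\setminus\Omega_{k+1}}h^2\lesssim4^k\mu(P).\qquad∎$$

**Lemma 4.2.** *Let $c_j\ge0$ and $\lambda_j\ge1$. For any $f_j\in L^2$,*
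$$\sum_jc_j^p\|f_j\|_{p,\lambda_jr_j}^p\lesssim\Big(\sum_jc_j^p+\sup_jc_j^p\lambda_j^{sp}\Big)\Big\|\sup_j[f_j]_{r_j}\Big\|_p^p .$$

*Proof.* By monotone convergence we may assume that the sequence is finite. Denote the bracket by $M^p$, and apply Lemma 4.1 with $q=\infty$. By Lemma 2.1(c),
$$\sum_jc_j^p\|f_j^{k,P}\|_{p,\lambda_jr_j}^p\lesssim2^{kp}\mu(P)\sum_{r_j\le\rho_P}\Big(c_j^p+c_j^p\lambda_j^{sp}(r_j/\rho_P)^{sp}\Big)\lesssim M^p2^{kp}\mu(P).$$
Lemma 2.1(b) allows us to add these bounds, even when $p>1$. Finally, $\sum_k2^{kp}\mu(\Omega_k)\approx\|h\|_p^p$. ∎

The following facts are standard under exponential decay. We prove them under our hypothesis.

**Lemma 4.3.** *For $f\in\overline{R(L)}$ we have $\|f\|_p\lesssim\|f\|_{\dot F_{p,2}}\approx\|Sf\|_p$.*

*Proof.* **Step 1: a criterion.** Let $\mathcal T$ be a non-negative sublinear operator, bounded from $\ell^2(L^2)$ to $L^2$. Suppose that
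$$\|w_{x_P,\rho_P}\mathcal T\mathbf f\|_2\lesssim\|\mathbf f\|_{\ell^2(L^2)}\quad\text{whenever $\mathbf f$ is adapted to $P$.}\tag{4.1}$$
We claim that for finite sequences,
$$\|\mathcal T\mathbf f\|_p\lesssim\Big\|\Big(\sum_j[f_j]_{r_j}^2\Big)^{1/2}\Big\|_p .\tag{4.2}$$

Apply Lemma 4.1 with $q=2$. By (4.1) and (2.6), $\|\mathcal T\mathbf f^{k,P}\|_{\bar p}^{\bar p}\lesssim2^{k\bar p}\mu(P)$. If $p\le1$, summation gives (4.2).

If $1<p<2$, fix $l\in\mathbb Z$. Estimate the pieces with $k\le l$ together in $L^2$, using their disjoint supports, and estimate the others in $L^1$. This gives
$$\mu\{\mathcal T\mathbf f>2^l\}\lesssim\sum_{k\le l}4^{k-l}\mu(\Omega_k)+\sum_{k>l}2^{k-l}\mu(\Omega_k).$$
Multiply by $2^{lp}$ and sum in $l$ to get (4.2).

**Step 2: the area function.** We have $\Delta_j=\int_{2^{-j}}^{2^{1-j}}uLe^{-uL}\frac{du}u$. Hence $\sum_j[\Delta_jf]_{r_j}^2\lesssim(Sf)^2$ pointwise.

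Conversely, write $u=v2^{-j}$ with $N+2\le v<2N+4$. Then
$$uLe^{-uL}=G_v(A_j)\Delta_j,\qquad G_v(a)=-\frac{va^{v-1}\log a}{1-a},$$
and the functions $G_v$ are uniformly bounded in $C^N[0,1]$. Put
$$\mathcal T\mathbf f=\Big(\sum_j\int_{N+2}^{2N+4}[G_v(A_j)f_j]_{v^{1/m}r_j}^2\frac{dv}v\Big)^{1/2}.$$
This operator is bounded from $\ell^2(L^2)$ to $L^2$. It satisfies (4.1) by (2.5) and Proposition 3.3 with $T=1$. Apply (4.2) to truncations of $(\Delta_jf)$. Monotone convergence gives $\|Sf\|_p\lesssim\|f\|_{\dot F_{p,2}}$.

**Step 3: the $L^p$ norm.** Let $\pi(a)=3a^2-2a^3$ and
$$\Theta(a)=\frac{\pi(a)-\pi(a^2)}{a-a^2}.$$
Then $\Theta$ is a polynomial vanishing at $0$ and $1$. So $\sum_j\Theta(e^{-2^{-j}\lambda})^2$ is bounded, and $\mathcal T\mathbf f=|\sum_j\Theta(A_j)f_j|$ is bounded from $\ell^2(L^2)$ to $L^2$.

For $w=w_{x_P,\rho_P}$ and $r_j\le\rho_P$, Lemma 3.1 gives
$$\|w\Theta(A_j)w^{-1}-\Theta(A_j)\|\lesssim\omega(\rho_P/r_j).$$
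These errors have bounded sum over $j$, so (4.1) follows from the unweighted bound.

Finally, since $f\perp\ker L$,
$$\sum_{|j|\le J}\Theta(A_j)\Delta_jf=\pi(A_J)f-\pi(A_{-J-1})f\to f\quad\text{in }L^2 .$$
Now (4.2) and Fatou's lemma give $\|f\|_p\lesssim\|f\|_{\dot F_{p,2}}$. ∎

## 5. Proof of Theorem 1

Fix a smooth function $\Phi$ on $[0,\infty)$ with $\Phi=1$ on $[0,1]$ and $\Phi=0$ on $[2,\infty)$. Put $\phi(\lambda)=\Phi(\lambda)-\Phi(2\lambda)$.

**Lemma 5.1.** *Let $j\in\mathbb R$, and let $g\in L^2$ have spectral support in $[2^{j-1},2^{j+1}]$. Then for $k\in\mathbb Z$,*
$$\|\Delta_kg\|_{p,r_k}\lesssim2^{-|j-k|}\|g\|_{p,r_j}.$$

*Proof.* Take $\chi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$, and put $v=2^{j-k}$. Then $\Delta_kg=G(A_j)g$ with $G(a)=(a^v-a^{2v})\chi(-\log a)$.

The $C^N$ norm of $G$ is $O(v)$ if $v\le1$, and $O(v^Ne^{-v/4})$ if $v\ge1$. Apply Proposition 3.3 with $T=1$ and $R=r_j$. By Lemma 2.1(d), changing the scale from $r_j$ to $r_k$ costs at most $C\max(1,v^{s/m})$. ∎

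**Proposition 5.2.** *Let $\Psi$ be $C^N$ on $(0,\infty)$, with $\Psi(0)=0$. Suppose that $T_j\ge1$ and*
$$|\lambda^k\Psi^{(k)}(\lambda)|\le c_jT_j^k\qquad(2^{j-1}\le\lambda\le2^{j+1},\ 0\le k\le N,\ j\in\mathbb Z).$$
*Suppose also that $M=(\sum_jc_j^p)^{1/p}+\sup_jc_j\Lambda(T_j)^s$ is finite. Then for all $f\in L^2$,*
$$\|\Psi(L)f\|_p+\|\Psi(L)f\|_{\dot F_{p,p}}\lesssim M\|f\|_{\dot F_{p,\infty}}.$$

*Proof.* We have $\Psi(L)f=\sum_jg_j$ in $L^2$, where
$$g_j=\Psi(L)\phi(2^{-j}L)f=G_j(A_j)\Delta_jf,\qquad G_j(a)=\frac{\Psi(-2^j\log a)\,\phi(-\log a)}{a-a^2}.$$
The $G_j$ are supported in a fixed compact subset of $(0,1)$, and $\|G_j^{(k)}\|_\infty\lesssim c_jT_j^k$. Lemma 2.1(d) and Proposition 3.3 give
$$\|g_j\|_{p,r_j}\lesssim\|g_j\|_{p,\Lambda(T_j)r_j}\lesssim c_j\|\Delta_jf\|_{p,\Lambda(T_j)r_j}.$$
By Lemma 5.1 (with Young's inequality if $p>1$) and then Lemma 4.2,
$$\|\Psi(L)f\|_{\dot F_{p,p}}^p=\sum_k\Big\|\sum_j\Delta_kg_j\Big\|_{p,r_k}^p\lesssim\sum_j\|g_j\|_{p,r_j}^p\lesssim M^p\|f\|_{\dot F_{p,\infty}}^p .$$
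The $L^p$ bound follows from Lemma 4.3, because $\Psi(L)f\perp\ker L$ and $\ell^p\subset\ell^2$. ∎

*Proof of Theorem 1.* Put $\tau=1+|t|$, $b(\lambda)=\Lambda((1+\lambda)^\gamma)^{-s}$ and
$$\Psi(\lambda)=b(\lambda)e^{it\lambda^\gamma}-\Phi(\lambda).$$
We have $b(0)=1$ and $|b^{(k)}(\lambda)|\lesssim(1+\lambda)^{-k}b(\lambda)$. Also, for $k\ge0$,
$$|\lambda^k\partial_\lambda^k(e^{it\lambda^\gamma}-1)|\lesssim\min(1,\tau\lambda^\gamma)(1+\tau\lambda^\gamma)^k .$$
Hence Proposition 5.2 applies with
$$T_j=\tau(1+2^j)^\gamma,\qquad c_j=C\min\big(1,\tau2^{j\min(\gamma,1)}\big)\,b(2^j).$$
Submultiplicativity gives $c_j\Lambda(T_j)^s\lesssim\Lambda(\tau)^s$. Moreover $\sum_jc_j^p\lesssim\log(e\tau)\lesssim\Lambda(\tau)^{sp}$. Therefore, for all $f\in L^2$,
$$\|(U_t-\Phi(L))f\|_p+\|(U_t-\Phi(L))f\|_{\dot F_{p,p}}\lesssim\Lambda(\tau)^s\|f\|_{\dot F_{p,\infty}}.\tag{5.1}$$
Using (5.1) at times $t$ and $0$ proves (1.6).

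For (1.5) it remains to bound $\Phi(L)$ on $\dot F_{p,q}$. Put $u_l=\phi(2^{-l}L)f$. Factoring out $\Delta_l$ as above and using Proposition 3.3 with $T=1$, we get
$$\|u_l\|_{p,r_l}\lesssim\|\Delta_lf\|_{p,r_l}\le\|f\|_{\dot F_{p,\infty}} .$$
Write $\Delta_j\Phi(L)f=1_{\{j\le0\}}\Delta_jf+e_j$. Then
$$e_j=\sum_{l\le0}\Delta_ju_l\quad(j>0),\qquad e_j=-\sum_{l>0}\Delta_ju_l\quad(j\le0).$$
Lemma 5.1 gives $\|e_j\|_{p,r_j}\lesssim2^{-|j|}\|f\|_{\dot F_{p,\infty}}$. So for $q\ge p$,
$$\|\Phi(L)f\|_{\dot F_{p,q}}\lesssim\|f\|_{\dot F_{p,q}}+\Big(\sum_j\|e_j\|_{p,r_j}^p\Big)^{1/p}\lesssim\|f\|_{\dot F_{p,q}} .$$
This proves (1.5). The case $q=2$ and Lemma 4.3 give (1.4). ∎

## 6. Proof of Theorem 2

Let $[f]_{a,r}(x)$ denote the $L^a$ average of $f$ over $B(x,r)$, and let $\mathcal M_af=\sup_r[f]_{a,r}$. Put $q=p_0'$. By duality, $(\mathrm D_{p_0,\kappa})$ is equivalent to
$$[e^{-r^mL}f]_{q,r}(x)\lesssim V(y,r)^{1/2}K_r(x,y)\|f\|_2\qquad(\operatorname{supp}f\subset B(y,r)).\tag{6.1}$$
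Split a general $f$ over the cells of $\mathcal Q_r$, and use Hölder's inequality on each group of cells in (2.2). Then $(\mathrm D_{p_0,\kappa})$ and (6.1) give, respectively,
$$[e^{-r^mL}f]_r\lesssim\mathcal M_{p_0}f,\qquad[e^{-r^mL}f]_{q,r}\lesssim\sup_{\rho\ge r}[f]_\rho .\tag{6.2}$$

**Lemma 6.1.** *If $(\mathrm D_{p_0,\kappa})$ holds with $1<p_0<2$, then $(\mathrm D_{p_1,\kappa/2})$ holds for some $p_1\in(1,p_0)$.*

*Proof.* Here $2<q<\infty$. We first prove that for some $\varepsilon>0$,
$$[e^{-r^mL}f]_{q+\varepsilon,r}(x_0)\lesssim V(x_0,r)^{-1/2}\|f\|_2 .\tag{6.3}$$
Replacing $d$ by $d/r$ and $L$ by $r^mL$, we may take $r=1$. Put $B_0=B(x_0,2)$ and normalize $\|f\|_2^2=\mu(B_0)$. Set
$$u=e^{-L}f,\qquad\delta(x)=(2-d(x,x_0))_+,\qquad g=\delta^{n/2}|u| .$$
By (6.2) and a finite covering of $B_0$,
$$\|1_{B_0}e^{-L/2}\|_{2\to q}\lesssim\mu(B_0)^{1/q-1/2}.\tag{6.4}$$
In particular, $\int_{B_0}|u|^q\lesssim\mu(B_0)$.

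**Step 1: a reverse Hölder inequality.** Let $y\in B_0$, and suppose first that $\rho\ge\delta(y)/2$. Then $\delta\lesssim\min(\rho,1)$ on $B(y,\rho)$, and $\min(\rho,1)^n\mu(B_0)\lesssim V(y,\rho)$. Hence
$$[g]_{q,\rho}(y)+\delta(y)^{n/2}[u]_\rho(y)\lesssim1 .\tag{6.5}$$

Now suppose that $\rho<\delta(y)/2$. Then $\rho<1$, $B(y,\rho)\subset B_0$, and $\delta\approx\delta(y)$ on $B(y,\rho)$. Together with (6.5), this shows that
$$\delta(y)^{n/2}\mathcal M_2u(y)\lesssim\mathcal M_2g(y)+1 .$$
Let $Z=(I-e^{-\rho^mL})^M$, where $M$ is an integer with $mM\ge n/q$. The operator $I-Z$ is a linear combination of the $e^{-k\rho^mL}$ with $1\le k\le M$. So (6.2) gives
$$[(I-Z)u]_{q,\rho}(y)\lesssim\mathcal M_2u(y).$$
The spectral theorem gives $\|Ze^{-L/2}f\|_2\lesssim\rho^{mM}\|f\|_2$. So (6.4) gives
$$[Zu]_{q,\rho}(y)\lesssim\rho^{mM-n/q}\le1 .$$
Combining the two ranges of $\rho$, we obtain
$$\mathcal M_qg\lesssim\mathcal M_2g+1\quad\text{on }B_0 .\tag{6.6}$$

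**Step 2: Gehring's argument.** Let $\alpha\ge\alpha_0$, where $\alpha_0$ is a large constant. For almost every $y$ with $g(y)>\alpha$, the set $\{\rho:[g]_{q,\rho}(y)>\alpha\}$ is nonempty. By (6.5) it is contained in $(0,\delta(y)/2)$. Choose $\rho_y$ in this set, larger than half its supremum.

By the $5r$-covering lemma, there are disjoint balls $B_i\subset B_0$ among the $B(y,\rho_y)$ with
$$\int_{\{g>\alpha\}}g^q\le\sum_i\int_{5B_i}g^q\lesssim\alpha^q\sum_i\mu(B_i).$$
On $B_i$ we have $\mathcal M_qg\gtrsim\alpha$. If $\alpha_0$ is large, (6.6) gives $\mathcal M_2g\gtrsim\alpha$ there. The weak type maximal inequality then gives, for some $c\in(0,1)$,
$$\int_{\{g>\alpha\}}g^q\le C\alpha^{q-2}\int_{\{g>c\alpha\}}g^2 .$$
Let $0<\varepsilon\le1$. Multiply by $\varepsilon\alpha^{\varepsilon-1}$ and integrate over $\alpha_0<\alpha<\alpha_1$. With $g_1=\min(g,\alpha_1)$, this yields
$$\int g^qg_1^\varepsilon\le\alpha_0^\varepsilon\int g^q+\frac{C'\varepsilon}{q-2}\int g^qg_1^\varepsilon .$$
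All the integrals are finite. For small $\varepsilon$, absorb the last term and let $\alpha_1\to\infty$. We get $\int g^{q+\varepsilon}\lesssim\mu(B_0)$. Since $g\ge|u|$ on $B(x_0,1)$, this proves (6.3).

**Step 3: recovering decay.** By (1.3) and (6.3), estimate (6.1) holds with $q+\varepsilon$ in place of $q$, at the cost of a factor $(1+d(x,y)/r)^{n+\kappa}$. Put
$$\theta=\frac{\kappa}{2(n+\kappa)},\qquad\frac1{q_1}=\frac{1-\theta}q+\frac\theta{q+\varepsilon}.$$
By Hölder's inequality, (6.1) holds with exponent $q_1>q$ and with $\kappa/2$ in place of $\kappa$. Take $p_1=q_1'$. ∎

*Proof of Theorem 2.* Take $p_1$ from Lemma 6.1, or $p_1=1$ if $p_0=1$. Let $p_1<p<2$ and $f\in L^p\cap L^2$. By (6.2) with exponent $p_1$,
$$\|f\|_{\dot F_{p,\infty}}+\|A_0f\|_{p,1}\lesssim\Big\|\sup_j[A_jf]_{r_j}\Big\|_p\lesssim\|\mathcal M_{p_1}f\|_p\lesssim\|f\|_p .$$
The hypothesis $(\mathrm D_{2,\kappa})$ holds with the original $\kappa$. So (5.1) bounds $U_t-\Phi(L)$ on $L^p$ by $C\Lambda(1+|t|)^s$.

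Next, $\Phi(L)=G(A_0)A_0$, where $G(a)=\Phi(-\log a)/a$ is smooth on $[0,1]$. Lemma 2.1(d) and Proposition 3.3 give
$$\|\Phi(L)f\|_p\lesssim\|A_0f\|_{p,1}\lesssim\|f\|_p .$$
The case $p=2$ is trivial, and $p>2$ follows from $U_t^*=U_{-t}$. ∎

## 7. Proof of Theorem 3

Let $0<\kappa\le1$. Call a matrix indexed by points of $\mathbb Z^n$ *admissible* if its entries are at most $C(1+|x-y|)^{-n-\kappa}$ in size, with $C$ depending only on $n$ and $\kappa$.

We construct admissible matrices with a spectral gap of order $\omega(2^J)$ at zero. Each has a null vector with a fixed share of its mass at one point and a fixed share spread over about $2^{Jn}$ points. This forces a point mass to spread within time $C/\omega(2^J)$.

### Step 1. A Poincaré inequality on a cube

**Lemma 7.1.** *For each discrete cube $Q\subset\mathbb Z^n$ of side $\rho\ge3$, there is an admissible matrix $D_Q:\ell^2(Q)\to\ell^2(Q;\mathbb C^{2n})$ that annihilates constants and satisfies*
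$$\|D_Qg\|_2\gtrsim\omega(\rho)\|g-g_Q\|_2,$$
*where $g_Q$ is the mean of $g$ on $Q$.*

*Proof.* If $\kappa<1$, take $\rho^{-\kappa}(g-g_Q)$ as the first component and $0$ for the others.

Let $\kappa=1$. Order $0,\dots,\rho-1$ cyclically, listing the even numbers upwards and then the odd numbers downwards. Doing this in each coordinate gives a $2$-Lipschitz bijection from the torus $(\mathbb Z/\rho\mathbb Z)^n$ onto $Q$. Decay in the torus metric therefore implies admissibility, and we may work on the torus.

Let the components of $D_Q$ be the Fourier multipliers
$$e^{i\xi_l}-1,\qquad\sigma_l(\xi)=\sum_{z\in\mathbb Z^n\setminus\{0\}}\frac{z_l\sin(z\cdot\xi)}{|z|^{n+2}}\qquad(1\le l\le n),$$
where $\xi\in\frac{2\pi}\rho\mathbb Z^n\cap(-\pi,\pi]^n$. They vanish at $\xi=0$. Their kernels are periodizations of $O((1+|z|)^{-n-1})$ sequences, so they have the required decay.

For $0<|\xi|\le1$, the symmetry of the lattice gives
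$$\xi\cdot\sigma(\xi)\ge c\sum_{0<|z|\le1/|\xi|}\frac{(z\cdot\xi)^2}{|z|^{n+2}}-|\xi|\sum_{|z|>1/|\xi|}|z|^{-n-1}\ge c'|\xi|^2\log\frac1{|\xi|}-C|\xi|^2 .$$
The first $n$ multipliers form a vector of length comparable to $|\xi|$. So for $\xi\ne0$ the full vector has length at least $c|\xi|\log(e+1/|\xi|)\gtrsim\omega(\rho)$. Plancherel's theorem finishes the proof. ∎

### Step 2. A chain of cubes

Fix an integer $J\ge1$. For $0\le k\le J$ let
$$Q_k=[2^k,2^{k+2})^n\cap\mathbb Z^n,\qquad\theta_k=\frac1{1+\min(k,J-k)},\qquad v_k=\theta_k2^{-kn/2}.$$
Consecutive cubes overlap in a fixed proportion of each, and the other pairs are disjoint. On $Y=\bigcup_kQ_k$ put $v=\sum_kv_k1_{Q_k}$. Then $v\approx v_k$ on $Q_k$, and $\|v\|_2\approx1$.

Define
$$\Gamma:\ell^2(Y)\to\bigoplus_k\ell^2(Q_k;\mathbb C^{2n}),\qquad\Gamma u=\big(v_kD_{Q_k}((u/v)|_{Q_k})\big)_k .$$
This matrix is admissible, and $\Gamma v=0$. We claim that
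$$\operatorname{dist}(u,\mathbb Cv)\lesssim\omega(2^J)^{-1}\|\Gamma u\|_2 .\tag{7.1}$$

Put $g=u/v$ and $o_k=|Q_k|^{-1/2}\|g-g_{Q_k}\|_{\ell^2(Q_k)}$. Lemma 7.1 gives $\theta_k\omega(2^k)o_k\lesssim\|\Gamma u\|_2$. Since $\omega(2^J)\le\omega(2^{J-k})\omega(2^k)$,
$$\sum_ko_k\lesssim\frac{\|\Gamma u\|_2}{\omega(2^J)}\sum_k(1+J-k)\,\omega(2^{J-k})\lesssim\frac{\|\Gamma u\|_2}{\omega(2^J)} .$$
The overlaps give $|g_{Q_k}-g_{Q_{k+1}}|\lesssim o_k+o_{k+1}$. Therefore
$$\|u-g_{Q_0}v\|_2^2\lesssim\sum_k\theta_k^2\big(o_k^2+|g_{Q_k}-g_{Q_0}|^2\big)\lesssim\Big(\sum_ko_k\Big)^2,$$
which proves (7.1).

For a small constant $\eta>0$, independent of $J$, let
$$H_J=\eta\begin{pmatrix}0&\Gamma^*\\ \Gamma&0\end{pmatrix}.$$
By (7.1), every nonzero eigenvalue of $H_J$ has modulus at least $c\,\omega(2^J)$. The kernel of $H_J$ is $\mathbb Cv\oplus\ker\Gamma^*$. Let $\Pi$ be the orthogonal projection onto it.

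In the summand $\ell^2(Y)$, let $\delta$ be the unit mass at a point of $Q_0$, and let $\mathbf e=|Q_J|^{-1/2}1_{Q_J}$. Since $\theta_0=\theta_J=1$,
$$\langle\Pi\delta,\mathbf e\rangle=\frac{\langle\delta,v\rangle\langle v,\mathbf e\rangle}{\|v\|_2^2}\ge c .\tag{7.2}$$

Each lattice point $x$ carries at most $4n+1$ coordinates of $H_J$. Number them $i=0,1,\dots$, and move the $i$-th to $(4n+1)x+(i,0,\dots,0)$. This realizes $H_J$ as a finite, scalar, self-adjoint, admissible matrix on $\mathbb Z^n$.

Let $H$ be the direct sum of the matrices $\epsilon H_J$, over all $J\ge1$ and all rational $\epsilon\in[0,1]$, translated to disjoint subsets of $\mathbb Z^n$ and extended by zero. The function $(1+|x|)^{-n-\kappa}$ dominates a fixed multiple of its convolution square. So for small $\eta$,
$$\|H\|\le\tfrac12,\qquad|H^l(x,y)|\le2^{-l}(1+|x-y|)^{-n-\kappa}\quad(l\ge1).\tag{7.3}$$

### Step 3. The operator on $\mathbb R^n$

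Let $\mathbb E_k$ denote averaging over dyadic cubes of side $2^{-k}$, and let $\mathcal W_k$ be the range of $\mathbb E_{k+1}-\mathbb E_k$. Then $L^2(\mathbb R^n)=\bigoplus_{k\in\mathbb Z}\mathcal W_k$.

Fix a Haar function $h$ with $|h|=1_{[0,1)^n}$. For $x\in\mathbb Z^n$ put $h_{k,x}=2^{kn/2}h(2^k\cdot-x)\in\mathcal W_k$. Let $H^{(k)}$ have matrix $H$ in the orthonormal system $(h_{k,x})_x$, and let it vanish on the orthogonal complement. Define
$$L=2^{km}(I+H^{(k)})\quad\text{on }\mathcal W_k .$$
This operator is self-adjoint, non-negative and injective.

With $a_k=(2^kr)^m$, summation by parts gives
$$e^{-r^mL}=\sum_k(e^{-a_{k-1}}-e^{-a_k})\mathbb E_k+\sum_ke^{-a_k}\big(e^{-a_kH^{(k)}}-I\big).$$
By (7.3), the $k$-th term of each sum has kernel at most
$$Ca_ke^{-ca_k}2^{kn}(1+2^k|x-y|)^{-n-\kappa}.$$
The sum over $k$ is $O(r^{-n})$. Since $m>\kappa$, it is also $O(r^\kappa|x-y|^{-n-\kappa})$. This proves (1.7), so Sections 2–5 apply to $L$.

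The function $h_{k,x}$ has spectral support in $[2^{km-1},2^{km+1}]$. Lemma 4.3, Lemma 5.1 with $j=km$, and Lemma 2.1(c) give
$$\|h_{k,x}\|_{H^p_L}\lesssim\|h_{k,x}\|_{\dot F_{p,p}}\lesssim\|h_{k,x}\|_{p,2^{-k}}\lesssim\|h_{k,x}\|_p .\tag{7.4}$$

### Step 4. The lower bound

Fix $\lambda=2^{km}$ and put $\tau=t\lambda$. For $0\le\epsilon\le1$ let
$$y_\epsilon=b\big(\lambda(I+\epsilon H_J)\big)e^{i\tau\epsilon H_J}\delta .$$
Then $\|y_\epsilon\|_2\lesssim b(\lambda)$. For rational $\epsilon$, test $b(L)e^{itL}$ on the Haar function at level $k$ that corresponds to $\delta$ in the block $\epsilon H_J$. The functions $h_{k,x}$ have disjoint supports, so (7.4) gives
$$\|b(L)e^{itL}\|_{H^p_L\to L^p}\gtrsim\|y_\epsilon\|_{\ell^p}.\tag{7.5}$$
The same test bounds the norm on $L^p$ from below, and by Lemma 4.3 also the norm on $H^p_L$.

For $\tau\neq0$ and $0<|\nu|\le1/2$, integration by parts gives
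$$\Big|\int_0^1b(\lambda(1+\epsilon\nu))e^{i\tau\epsilon\nu}d\epsilon\Big|\lesssim\frac{b(\lambda)}{|\tau\nu|}.$$
By the spectral gap of $H_J$,
$$\int_0^1\langle y_\epsilon,\mathbf e\rangle\,d\epsilon=b(\lambda)\Big(\langle\Pi\delta,\mathbf e\rangle+O\Big(\frac1{|\tau|\,\omega(2^J)}\Big)\Big).$$

Suppose that $|\tau|\omega(2^J)\ge C_1$, where $C_1$ is a large constant. By (7.2) and continuity in $\epsilon$, some rational $\epsilon$ satisfies $|\langle y_\epsilon,\mathbf e\rangle|\gtrsim b(\lambda)$. It follows that
$$\|y_\epsilon\|_{\ell^p}\gtrsim b(\lambda)2^{Js}.\tag{7.6}$$
For $1\le p<2$ this is Hölder's inequality, since $\|\mathbf e\|_{p'}\approx2^{-Js}$. For $p<1$ it follows from the case $p=1$ and from $\|y\|_1\le\|y\|_p^\vartheta\|y\|_2^{1-\vartheta}$ with $\vartheta=n/(2s)$.

If $|\tau|\omega(2)\ge C_1$, take the largest $J$ with $|\tau|\omega(2^J)\ge C_1$. Then $2^J\gtrsim\Lambda(|\tau|)$. Indeed, if $\Lambda(|\tau|)=a2^{J+1}$ with $a\ge1$, then (2.1) and submultiplicativity give
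$$1\le|\tau|\,\omega(a)\,\omega(2^{J+1})\le C_1\omega(a),$$
so $a\lesssim1$. Thus (7.5) and (7.6) give the lower bound $c\,b(\lambda)\Lambda(1+|t|\lambda)^s$.

If $|\tau|\omega(2)<C_1$, the same bound follows from (7.5) with $\epsilon=0$.

Finally, $b(\lambda)\Lambda(1+|t|\lambda)^s$ varies by a bounded factor on each interval $[2^{km},2^{(k+1)m}]$. Taking the supremum over $k\in\mathbb Z$ proves Theorem 3. ∎
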